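\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\brho}{\bar\rho}
\newcommand{\gs}{{\gamma_*}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The sharp range for the large friction limit]{From the Euler--Poisson system with large friction to the Keller--Segel system: the sharp range of pressure laws}
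\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the high friction limit for dissipative weak solutions of the attractive Euler--Poisson system on $\T^n$, $n=2,3$, with a pressure growing like $\rho^\gamma$, $\gamma\ge1$. For $\gamma\ge 2n/(n+2)$ we prove convergence to any bounded weak solution of the Keller--Segel system, for as long as that solution exists. The strength of the attraction is arbitrary, vacuum is allowed, and the initial momentum need not be prepared. For smooth positive limits we also obtain a rate. The range is sharp: for $n=3$ and $\gamma<6/5$, every continuous curve of probability densities issuing from the constant state is a high friction limit of dissipative weak solutions that start from this state at rest.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aggregation-diffusion equations are expected to govern the slow motion of a gas under strong friction. For a self-attracting gas with friction coefficient $1/\e$, observed on the diffusive time scale, the motion is described by the Euler--Poisson system
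\begin{equation}\label{EP}
\begin{cases}
\rho_t+\dfrac1\e\dv m=0,\\[6pt]
m_t+\dfrac1\e\dv\dfrac{m\otimes m}{\rho}+\dfrac1\e\nabla p(\rho)=-\dfrac1{\e^2}m+\dfrac\chi\e\,\rho\nabla c,\\[6pt]
-\Delta c+\beta c=\rho-\langle\rho\rangle .
\end{cases}
\end{equation}
Here $x\in\T^n$, $n=2,3$, $\chi>0$, $\beta\ge0$, and $\langle\rho\rangle$ is the mean of $\rho$. The formal limit as $\e\downarrow0$ is the Keller--Segel system
\begin{equation}\label{KS}
\rho_t=\Delta p(\rho)-\chi\dv(\rho\nabla c),\qquad -\Delta c+\beta c=\rho-\langle\rho\rangle .
\end{equation}
Our aim is to determine the growth exponents $\gamma$ of the pressure for which this limit is valid for weak solutions of \eqref{EP} that dissipate energy.

In one space dimension, limits of this kind can be treated by compensated compactness \cite{MM}. In several dimensions, Lattanzio and Tzavaras \cite[Theorem 3.9]{LT} proved convergence of dissipative weak solutions by the relative energy method. Their theorem requires that $\gamma\ge2-2/n$ and $\gamma>1$, that $\chi$ be small, that the limit be smooth and strictly positive, and that the data be well prepared. Restrictions of the same type appear in the extension to Riesz potentials by Alves, Carrillo and Choi \cite{ACC}; see also \cite{CPW}. Measure-valued solutions are treated in \cite{GGSW}, for $\gamma\ge2$ and a strong limit. For repulsive Riesz forces, where the energy is coercive, weak-strong uniqueness holds for all $\gamma>1$ \cite{Cha}. For overdamped limits of regular solutions we refer to \cite{CCT,CJ,Liu}.

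We show that the true threshold is
\[
\gs=\frac{2n}{n+2},\qquad\text{that is,}\qquad \gs=1\ \text{ for } n=2,\qquad \gs=\tfrac65\ \text{ for } n=3,
\]
an exponent familiar from the theory of gaseous stars; see, e.g., \cite{CHWY}. The results hold for every $\chi>0$.
\begin{enumerate}
\item If $\gamma\ge\gs$, dissipative weak solutions converge, uniformly in time, to any \emph{bounded weak} solution of \eqref{KS} with the same initial density (Theorem \ref{th:main}). The limit may contain vacuum, and the initial momentum may be any field of finite kinetic energy. For $n=2$ this includes the classical model $p(\rho)=\rho$, with any mass, up to the blow-up time.
\item If in addition the limit is smooth and positive, the rate $\e^4$ of \cite{LT} persists for well prepared data (Theorem \ref{th:rate}).
\item If $n=3$ and $1\le\gamma<6/5$, the limit fails. Solutions with the data $(\rho,m)=(1,0)$ can converge to an arbitrary curve of densities (Theorem \ref{th:fail}).
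\end{enumerate}
For $\gamma>2-2/n$ we also obtain subsequential convergence to global weak solutions of \eqref{KS} from arbitrary data of bounded energy (Corollary \ref{cor:sub}).

The main tool is a compactness theorem for the density. It rests on Serre's idea \cite{Se} of testing the mass-momentum tensor with the solution of a Monge--Amp\`ere equation, in the form used by De Rosa, Serre and Tione \cite{DST} to prove semicontinuity. Their results require the divergence of the tensor to be a measure, and the energy does not bound $\rho\nabla c$ in $L^1$. We therefore truncate the Hessian of the test function by means of a concave envelope. The limit is identified by an $H^{-1}$ estimate of Yudovich type; compare \cite{Yu,BRB}. For the rate we add a weak distance to the relative energy; related corrections appear in \cite{Choi,GT}. The counterexample is a small star that grows out of the constant state and releases potential energy. It is turned into a weak solution by convex integration, following De Lellis and Sz\'ekelyhidi \cite{DS}. Earlier applications of convex integration to Euler--Poisson systems, such as \cite{DFM}, leave weak-strong uniqueness intact, whereas ours violates it.

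As in \cite{LT,ACC}, the convergence theorems assume that dissipative weak solutions exist. Sharpness refers to this class, which is defined by the inequality for the total energy. We do not know whether a local energy inequality restores convergence for $\gamma<6/5$.

The paper is organized as follows. Section \ref{sec:prel} fixes the notion of solution. Section \ref{sec:rate} treats smooth limits. The compactness theorem is proved in Section \ref{sec:comp} and is applied to bounded limits in Section \ref{sec:main}. Section \ref{sec:fail} contains the counterexample.

\section{The Euler--Poisson system with friction}\label{sec:prel}

\subsection{Preliminaries}
Let $\T^n=\R^n/\mathbb Z^n$, let $|x|$ be the distance to the origin, and let $\|\cdot\|_q$ be the norm of $L^q(\T^n)$. We normalize $\langle c\rangle=0$. Then $c=G*\rho$, where $G$ is even, $\langle G\rangle=0$ and $|\nabla G(x)|\le C|x|^{1-n}$. Throughout we assume
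\begin{equation}\label{P}\tag{H}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0,\quad \lim_{\rho\to\infty}\frac{p(\rho)}{\rho^{\gamma}}=\kappa_0\in(0,\infty),\quad\gamma\ge1 .
\end{equation}
The internal energy $h(\rho)=\rho\int_1^\rho p(s)s^{-2}ds$ is continuous and strictly convex on $[0,\infty)$, and $\rho h''=p'$. It grows like $\rho^\gamma$ if $\gamma>1$ and like $\rho\log\rho$ if $\gamma=1$. We write $h(\rho|\sigma)=h(\rho)-h(\sigma)-h'(\sigma)(\rho-\sigma)$, and similarly for $p$. The potential and kinetic energies are
\[
\cE(\rho)=\int\Big(h(\rho)-\frac\chi2\rho c\Big)dx,\qquad \cK=\frac12\int\frac{|m|^2}{\rho}\,dx .
\]
For $\rho\in H^{-1}$, the force is understood in the form
\[
\rho\nabla c=\dv\Sigma(\rho),\qquad \Sigma(\rho)=\big(\tfrac12|\nabla c|^2+\tfrac\beta2c^2+\langle\rho\rangle c\big)\I-\nabla c\otimes\nabla c .
\]

\begin{definition}\label{def}
A \emph{dissipative weak solution} of \eqref{EP} on $[0,T]$ is a distributional solution with $\rho\ge0$, with $\rho,h(\rho),m\in C([0,T];L^1)$, $c\in C([0,T];H^1)$, $\cK(0)<\infty$, and such that
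\begin{equation}\label{EI}
\cK(t)+\cE(\rho(t))+\frac2{\e^2}\int_0^t\cK\,d\tau\le\cK(0)+\cE(\rho(0))\qquad\text{for all }t\in[0,T].
\end{equation}
A \emph{bounded weak solution} of \eqref{KS} is a bounded nonnegative distributional solution that is weakly continuous on $[0,T]$.
\end{definition}

For $\gamma>1$ the first notion is \cite[Definition 3.1]{LT}, restricted to $[0,T]$. The integrated energy inequality used there implies \eqref{EI} for every $t$, because $\cK$ is lower semicontinuous.

\subsection{The interaction terms}
From here to the end of Section \ref{sec:main} we assume $\gamma\ge\gs$. Note that $2/\gs=1+2/n$. For $H\ge1$ set
\[
h_H(\rho)=h(\rho|H)\one_{\{\rho>H\}},\qquad Z_H(\rho)=\int h_H(\rho)\,dx .
\]
Both $h_H$ and $h-h_H$ are convex. Let $P_N$ be the projection onto Fourier modes of modulus at most $N$.

\begin{lemma}\label{lem:H-1}
Given $H\ge1$, there are $H'>H$ and $C$ with the following property. If $\rho\ge0$, $Z=Z_H(\rho)\le1$, $0\le\sigma\le H$ and $f=\rho-\sigma$, then for every $N\ge1$
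\[
\int_{\{\rho>H'\}}\rho^\gs dx\le CZ,\qquad \|f\|_{H^{-1}}\le\|P_Nf\|_2+N^{-1}\|f\one_{\{\rho\le H'\}}\|_2+CZ^{3/4}.
\]
\end{lemma}

\begin{proof}
Choose $H'\ge3H$ so that, for $\rho>H'$, we have $\rho^{6/5}\le Ch_H(\rho)$ if $n=3$ and $\rho\log\rho\le Ch_H(\rho)$ if $n=2$. This gives the first bound. For the second it suffices to show $\|f\one_{\{\rho>H'\}}\|_{H^{-1}}\le CZ^{3/4}$; note that $|f|\le\rho$ on this set. If $n=3$, the embedding $L^{6/5}\subset H^{-1}$ gives the bound $CZ^{5/6}$. If $n=2$ and $\|\varphi\|_{H^1}\le1$, then $\int e^{|\varphi|}\le C$ by Trudinger's inequality. Integrating $\rho|\varphi|\le\rho\log(\rho/Z)+Ze^{|\varphi|}$ over $\{\rho>H'\}$ gives the bound $CZ(1+|\log Z|)$.
\end{proof}

In the same way, a bound on $\int h(\rho)$ bounds $\rho$ in $L^\gamma\cap H^{-1}$.

\begin{lemma}\label{lem:strong}
Let $0\le\rho_k\wto\sigma$ weakly in $L^1$, with $\sigma\le H$ and $\limsup\int h(\rho_k)\le\int h(\sigma)$. Then $\rho_k\to\sigma$ in $L^\gamma\cap H^{-1}$, $\cE(\rho_k)\to\cE(\sigma)$ and $Z_H(\rho_k)\to0$.
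\end{lemma}

\begin{proof}
By strict convexity, $\rho_k\to\sigma$ and $h(\rho_k)\to h(\sigma)$ in $L^1$; see \cite{Vi}. Vitali's theorem gives convergence in $L^\gamma$ and $Z_H(\rho_k)\to0$. Now apply Lemma \ref{lem:H-1}, letting first $k\to\infty$ and then $N\to\infty$.
\end{proof}

We also use the symmetrized form of the force, as in \cite{SS}. For $\rho\in L^\gs\cap H^{-1}$ and a $C^1$ vector field $\varphi$,
\begin{equation}\label{sym}
F(\rho)[\varphi]:=-\int\Sigma(\rho):\nabla\varphi\,dx=\frac12\iint\nabla G(x-y)\cdot\big(\varphi(x)-\varphi(y)\big)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
This follows by mollifying $\rho$. Indeed, the kernel is bounded by $C\|\nabla\varphi\|_\infty|x-y|^{2-n}$, so the right side is a continuous quadratic form on $L^\gs$ by the Hardy--Littlewood--Sobolev inequality. Separating the pairs $(x,y)$ at which both densities exceed $H$, we obtain
\begin{equation}\label{force}
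|F(\rho)[\varphi]|\le CH\langle\rho\rangle\|\varphi\|_\infty+C\|\nabla\varphi\|_\infty\|\rho\one_{\{\rho>H\}}\|_\gs^2,\qquad C=C(n,\beta).
\end{equation}

\section{From the Euler--Poisson system to smooth solutions of the Keller--Segel system}\label{sec:rate}

\subsection{Relative energy estimate}
Let $\brho>0$ solve \eqref{KS} and set $\bar v=-\nabla(h'(\brho)-\chi\bar c)$. In this section we assume $\brho,\bar v\in C^1([0,T]\times\T^n)$. For a dissipative weak solution put $f=\rho-\brho$, $w=m/\rho-\e\bar v$, and
\[
\cH=\int h(\rho|\brho)\,dx,\qquad \cN=\cH+\frac12\int\rho|w|^2dx,\qquad \Phi=\cN-\frac\chi2\int f\,(c-\bar c)\,dx .
\]
The relative energy inequality of \cite[Theorem 3.3]{LT} reads
\begin{equation}\label{REI}
\begin{aligned}
\Phi(t)+\frac1{\e^2}\int_0^t\!\!\int\rho|w|^2\le\Phi(0)&+\int_0^t\!\!\int\nabla\bar v:\big(\chi\Sigma(f)-p(\rho|\brho)\I-\rho w\otimes w\big)\\
&-\e\int_0^t\!\!\int\rho w\cdot(\bar v_t+\bar v\cdot\nabla\bar v).
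\end{aligned}
\end{equation}
It results from \eqref{EI} on testing the mass equation with $h'(\brho)-\chi\bar c-\frac{\e^2}2|\bar v|^2$ and the momentum equation with $\e\bar v$. No restriction on $\chi$ or $\gamma$ enters this computation.

\subsection{Stability estimate}
For large $\chi$ the functional $\Phi$ need not be positive. Near $\brho$, however, only finitely many Fourier modes are responsible for this, and the friction controls them.

\begin{theorem}\label{th:rate}
Assume \eqref{P} with $\gamma\ge\gs$, and let $\chi>0$, $\beta\ge0$ and $\brho$ be as above. There are $\eta_0,C>0$, independent of $\e$, such that every dissipative weak solution with $\cN(0)+\e^4\le\eta_0$ satisfies
\[
\sup_{[0,T]}\big(\cN+\|c-\bar c\|_{H^1}^2\big)+\frac1{\e^2}\int_0^T\!\!\int\rho|w|^2\le C\big(\cN(0)+\e^4\big).
\]
\end{theorem}

\begin{proof}
Take $H=1+\max\brho$ and $H'$ as in Lemma \ref{lem:H-1}. Since $\brho$ stays in a compact subset of $(0,\infty)$, hypothesis \eqref{P} gives
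\[
h_H(\rho)+f^2\one_{\{\rho\le H'\}}+|p(\rho|\brho)|\le C\,h(\rho|\brho).
\]
Let $y=\|P_Nf\|_2^2$. If $\cH\le1$, then $\|f\|_1^2\le C\cH$, hence $y\le C_N\cH$. Moreover, by Lemma \ref{lem:H-1},
\[
\|f\|_{H^{-1}}^2\le3y+CN^{-2}\cH+C\cH^{3/2}.
\]
We can therefore fix $N$, $L$ and $\delta\in(0,1)$ such that, whenever $\cH\le\delta$, the functional $\Psi=\Phi+Ly$ satisfies
\[
\tfrac12\cN\le\Psi\le C\cN,\qquad \|\Sigma(f)\|_1+\|c-\bar c\|_{H^1}^2\le C\|f\|_{H^{-1}}^2\le C\cN .
\]
Since $f_t+\dv(\rho w/\e+f\bar v)=0$ and $\|\nabla P_Nf\|_\infty\le C_Ny^{1/2}$, we have
\[
Ly'=2L\int\nabla P_Nf\cdot\Big(\frac{\rho w}\e+f\bar v\Big)\le\frac1{4\e^2}\int\rho|w|^2+C\cH .
\]
The last term in \eqref{REI} is at most $\frac1{4\e^2}\int_0^t\!\int\rho|w|^2+C\e^4$. Hence, as long as $\cH\le\delta$,
\[
\Psi(t)+\frac1{2\e^2}\int_0^t\!\!\int\rho|w|^2\le\Psi(0)+C\e^4+C\int_0^t\Psi\,d\tau .
\]
Gronwall's lemma gives the stated estimate on this time interval. If $\eta_0$ is small, it also gives $\cH\le\delta/2$ there. Since $\cH$ is continuous, the interval is all of $[0,T]$.
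\end{proof}

\section{Compactness in the large friction regime}\label{sec:comp}

We say that a family of densities has \emph{small concentration} if there is an $H$ such that, for every member and almost every time,
\begin{equation}\label{S}\tag{S}
\int_{\{\rho>H\}}\rho^\gs dx\le\delta_* .
\end{equation}
The constant $\delta_*>0$ depends only on $n,p,\chi,\beta$. It is chosen small in the proofs of Propositions \ref{prop:comp} and \ref{prop:uniq}. Except when $n=3$ and $\gamma=6/5$, condition \eqref{S} follows from a uniform bound on $\int h(\rho)$.

\subsection{Convex test functions}
Let $d=n+1$, $z=(\tau,x)\in\T^d$, and $Q=\operatorname{diag}(q,1,\dots,1)$ with $q>0$. We use optimal transport on $\T^d$ for the flat metric $Q$ \cite{CE,CMS}. If $g\ge0$ has mean one, the optimal map from $g\,dz$ to $dz$ is $z+Q^{-1}\nabla u$, where $u$ is periodic, $\frac12z\cdot Qz+u$ is convex, and $\det(Q+D^2u)=qg$ almost everywhere. In pointwise statements, $D^2$ denotes the Hessian in the sense of Alexandrov.

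\begin{lemma}\label{lem:test}
Let $\lambda\ge1$, and let $g_k\in L^1(\T^d)$ satisfy $\inf_k\inf g_k>0$ and $g_k\wto1$ as measures. There are periodic Lipschitz functions $U_k$ such that, in the sense of distributions,
\[
Q+D^2U_k\ge0,\qquad -\I\le D_x^2U_k\le\lambda\I,
\]
such that $\|\nabla U_k\|_\infty\to0$, and such that at almost every point
\begin{equation}\label{alt}
\det(Q+D^2U_k)\ge q\,g_k/\langle g_k\rangle\qquad\text{or}\qquad \tr(\I+D_x^2U_k)\ge\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_k$ be the potential of mean zero associated with $g_k/\langle g_k\rangle$. The transport cost tends to zero, so $\int g_k|\nabla u_k|^2\to0$. The $u_k$ are periodic and uniformly semiconvex, hence uniformly Lipschitz. Thus $u_k\to0$ uniformly. Define
\[
U_k(\tau,x)=\sup\Big\{\sum_i\alpha_i\Big(u_k(\tau,x+y_i)-\frac\lambda2|y_i|^2\Big):\ \alpha_i>0,\ \sum_i\alpha_i=1,\ \sum_i\alpha_iy_i=0\Big\},
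\]
where the sums are finite. Each competitor becomes convex in $z$ on adding $\frac12z\cdot Qz$, so $Q+D^2U_k\ge0$. Since $u_k\le U_k\le\max u_k$, we have $U_k\to0$ uniformly, and semiconvexity gives $\|\nabla U_k\|_\infty\to0$. For fixed $\tau$, the function $U_k-\frac\lambda2|x|^2$ is the concave envelope of $u_k-\frac\lambda2|x|^2$ on $\R^n$. Hence $D_x^2U_k\le\lambda\I$. The supremum is attained, because $u_k$ is bounded and continuous.

Consider a point where $u_k$ and $U_k$ are both twice differentiable. If $U_k=u_k$ there, then $D^2U_k\ge D^2u_k$, and the first alternative holds. If $U_k>u_k$, some optimal $y_i$ is nonzero, so the envelope is affine on an open segment through $x$. Then $D_x^2U_k$ has the eigenvalue $\lambda$, and the second alternative holds.
\end{proof}

\subsection{Flows with vanishing kinetic energy}

\begin{proposition}\label{prop:comp}
Let $(\rho_k,m_k)$ be weak solutions on $(0,1)\times\T^n$ of
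\[
\partial_\tau\rho+\dv m=0,\qquad \partial_\tau m+\dv\frac{m\otimes m}\rho+\nabla p(\rho)=f_k+\chi\rho\nabla c .
\]
Assume that $\sup_\tau\int h(\rho_k)\,dx$ and $\iint|f_k|$ are bounded, that $\iint|m_k|^2/\rho_k\to0$, and that \eqref{S} holds. Then $(\rho_k)$ is precompact in $L^\gamma((0,1)\times\T^n)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The basic inequality.} Write $p_k=p(\rho_k)$. For $a\ge0$ let $w_a(\rho)=(\rho+a)^{1/n}p(\rho)$ and
\[
A_k=\begin{pmatrix}\rho_k+a& m_k^{\top}\\ m_k& m_k\otimes m_k/\rho_k+p_k\I\end{pmatrix}.
\]
Then $A_k\ge\operatorname{diag}(0,p_k\I)$, $\det A_k\ge w_a(\rho_k)^n$, and $\dv_zA_k=(0,f_k+\chi\rho_k\nabla c_k)$. Take $g_k$, $U_k$ as in Lemma \ref{lem:test}. For positive semidefinite matrices, $A:B\ge d(\det A\det B)^{1/d}$. Hence \eqref{alt} gives, almost everywhere,
\[
A_k:(Q+D^2U_k)\ge\min\Big\{d\big(q\,g_kw_a(\rho_k)^n/\langle g_k\rangle\big)^{1/d},\ \lambda p_k\Big\}.
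\]
Let $\eta\in C_c^\infty((0,1)\times\T^n)$, $0\le\eta\le1$. Test the system with $\eta\nabla_zU$, where $U$ is a mollification of $U_k$:
\[
\iint\eta A_k:D^2U=-\iint A_k:\nabla\eta\otimes\nabla U-\iint\eta f_k\cdot\nabla_xU-\chi\int_0^1F(\rho_k)[\eta\nabla_xU]\,d\tau .
\]
The first two terms on the right are $O(\|\nabla U_k\|_\infty)$, and we estimate the third by \eqref{force}. Since $A_k:(Q+D^2U)\ge0$, Fatou's lemma allows us to remove the mollification. Letting $k\to\infty$ and then $H\to\infty$, we obtain
\begin{equation}\label{basic}
\limsup_k\iint\eta\Big[\min\big\{d\big(q\,g_kw_a(\rho_k)^n\big)^{1/d},\lambda p_k\big\}-q(\rho_k+a)-np_k\Big]\le C_0\lambda\,\delta_*^{2/n}\omega ,
\end{equation}
where $C_0=C_0(n,p,\chi,\beta)$ and
\[
\omega=\lim_{H\to\infty}\limsup_k\iint_{\{\rho_k>H\}}p_k .
\]
Here we used that $\|\rho_k\one_{\{\rho_k>H\}}\|_\gs^2\le C\delta_*^{2/n}\int_{\{\rho_k>H\}}p_k$ for large $H$, by \eqref{S}. Inequality \eqref{basic} also holds along any subsequence.

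\emph{Step 2. There is no concentration.} Choose a subsequence and $H_k\to\infty$ with $\iint_{\{\rho_k>H_k\}}p_k\to\omega$. Take $a=0$, $q=1$ and
\[
g_k=1+\lambda^d\,\frac{p_k}{\rho_k}\,\one_{\{\rho_k>H_k\}} .
\]
Then $g_k\to1$ in $L^1$, and the minimum in \eqref{basic} equals $\lambda p_k$ on $\{\rho_k>H_k\}$. Since $\int p_k\,dx$ is bounded uniformly in $\tau$, we may let $\eta=\eta(\tau)\uparrow1$. This gives $\lambda\omega\le C+C_0\lambda\delta_*^{2/n}\omega$, with $C$ independent of $\lambda$. We require $C_0\delta_*^{2/n}<1$ and let $\lambda\to\infty$. Then $\omega=0$, so $(p_k)$ and $(\rho_k^\gamma)$ are equi-integrable.

\emph{Step 3. There is no oscillation.} Let a subsequence of $(\rho_k)$ generate the Young measure $\nu_z$, with barycenter $r(z)$. For $N\in\mathbb N$ put $W=\min\{w_a,N\}$ and
\[
g_k=\frac{W(\rho_k)+1/N}{\langle\nu,W\rangle+1/N}\wto1 .
\]
Since $\omega=0$ and $\eta$ is arbitrary, \eqref{basic} yields
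\[
\Big\langle\nu,\ \min\big\{d\,q^{1/d}\,W\,(\langle\nu,W\rangle+1/N)^{-1/d},\ \lambda p\big\}\Big\rangle\le q(r+a)+n\langle\nu,p\rangle
\]
for almost every $z$, all $a,N,\lambda\in\mathbb N$ and all rational $q>0$. Letting $\lambda\to\infty$ and then $N\to\infty$, we find $d\,q^{1/d}\langle\nu,w_a\rangle^{n/d}\le q(r+a)+n\langle\nu,p\rangle$. Optimization in $q$ gives $\langle\nu,w_a\rangle\le(r+a)^{1/n}\langle\nu,p\rangle$, that is,
\[
\Big\langle\nu,\ p(\rho)\,na^{1-1/n}\big[(\rho+a)^{1/n}-(r+a)^{1/n}\big]\Big\rangle\le0 .
\]
The integrand is bounded below by $-rp(r)$ and tends to $p(\rho)(\rho-r)$ as $a\to\infty$. By Fatou's lemma, $\langle\nu,(p(\rho)-p(r))(\rho-r)\rangle\le0$. Since $p$ is strictly increasing, $\nu_z$ is a Dirac mass. Together with Step 2, this gives convergence in $L^\gamma$.
\end{proof}

\subsection{The diffusive limit}
We call $\rho\ge0$ a \emph{finite energy solution} of \eqref{KS} on $[0,T]$ if it is weakly continuous with values in $L^1$, $\sup_t\int h(\rho)<\infty$, and there is $j\in L^1$ such that
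\begin{equation}\label{FE}
\rho_t+\dv j=0,\qquad j=\chi\rho\nabla c-\nabla p(\rho),\qquad D(t):=\int\frac{|j|^2}\rho\,dx\in L^1(0,T).
\end{equation}

\begin{theorem}\label{th:comp}
Let $\gamma\ge\gs$, and let $(\rho^\e,m^\e)$ be dissipative weak solutions on $[0,T]$ that satisfy \eqref{S} and
\begin{equation}\label{unif}
\sup_{[0,T]}\int h(\rho^\e)\,dx+\frac1{\e^2}\int_0^T\!\!\int\frac{|m^\e|^2}{\rho^\e}\le C .
\end{equation}
Every sequence $\e\to0$ has a subsequence along which $\rho^\e\to\rho$ in $L^\gamma((0,T)\times\T^n)$, $\rho^\e(t)\wto\rho(t)$ in $L^1$ for every $t$, and $m^\e/\e\wto j$ in $L^1$. The limit is a finite energy solution satisfying \eqref{S}, and $\int_0^TD\le C$.
\end{theorem}

\begin{proof}
The mass equation and \eqref{unif} give
\begin{equation}\label{equi}
\Big|\int\big(\rho^\e(t)-\rho^\e(t')\big)\varphi\,dx\Big|\le C\|\nabla\varphi\|_\infty|t-t'|^{1/2}.
\end{equation}
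The functions $\rho^\e(t)$ are equi-integrable, and by the Cauchy--Schwarz inequality so are the $m^\e/\e$. The weak convergences follow, as does the bound on $D$, by lower semicontinuity.

Let $\phi_\delta$ be a mollifier in $x$. For fixed $\delta$, the functions $\rho^\e*\phi_\delta$ converge strongly. For strong convergence of $\rho^\e$ it therefore suffices to show that, whenever $\e_k,\delta_k\to0$,
\[
\int_0^T\Lambda_k\,dt\to0,\qquad\text{where }\Lambda_k(t)=\|\rho^{\e_k}(t)-\rho^{\e_k}(t)*\phi_{\delta_k}\|_\gamma .
\]
Suppose that these integrals stay above a positive constant. Divide $[0,T]$ into intervals of length $\e_k$, discarding the remainder. Since $\Lambda_k$ is bounded, there is $c_0>0$ such that its average is at least $c_0$ on at least $c_0/\e_k$ of them. By \eqref{unif}, on one of these intervals, say $(t_k,t_k+\e_k)$, the integral of $|m^{\e_k}|^2/\rho^{\e_k}$ is at most $C\e_k^3$.

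In the variable $\tau=(t-t_k)/\e_k$ we obtain the system of Proposition \ref{prop:comp}, with $f_k=-m_k/\e_k$ and $\iint|m_k|^2/\rho_k\le C\e_k^2$. In particular $f_k$ is bounded in $L^1$. The rescaled densities are thus precompact in $L^\gamma$, and so $\int_0^1\Lambda_k\,d\tau\to0$. This is a contradiction.

Finally, multiply the momentum equation by $\e$. The terms $\e m^\e$ and $m^\e\otimes m^\e/\rho^\e$ tend to zero in $L^1$, and $p(\rho^\e)\to p(\rho)$ in $L^1$. The force converges by \eqref{sym}, since $\rho^\e\to\rho$ in $L^2(0,T;L^\gs)$. Condition \eqref{S} passes to the limit by Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:sub}
If $\gamma>2-2/n$ and $\cK^\e(0)+\int h(\rho^\e(0))$ is bounded, the conclusion of Theorem \ref{th:comp} holds for every $T$ and every $\chi>0$.
\end{corollary}

\begin{proof}
We have $\int\rho c\le C\|\rho\|_s^2$, with $s=6/5$ if $n=3$ and any $s>1$ if $n=2$. Interpolation between $L^1$ and $L^\gamma$ and conservation of mass give $\int\rho c\le C\|\rho\|_\gamma^\vartheta$ for some $\vartheta<\gamma$. Hence \eqref{EI} implies \eqref{unif}, and \eqref{S} follows because $\gamma>\gs$.
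\end{proof}

\section{From the Euler--Poisson system to bounded solutions of the Keller--Segel system}\label{sec:main}

\subsection{Uniqueness for the limit equation}
Write $If=|x|^{1-n}*|f|$.

\begin{lemma}\label{lem:reg}
If $\rho$ is a finite energy solution, then for almost every $t$ we have $I\rho(t)\in L^\infty$, $p(\rho(t))\in W^{1,1}\cap L^3$ and $\rho(t)\in L^3$.
\end{lemma}

\begin{proof}
Fix a time at which $D<\infty$ and the second equation in \eqref{FE} holds. Constants may depend on this time. Set
\[
P(r)=\sup_x\int_{B_r(x)}\big(1+p(\rho)\big),\qquad \mu(r)=\sup_x\int_{B_r(x)}\rho .
\]
Then $P(r)\to0$ as $r\to0$, $P(2r)\le CP(r)$, and $\mu(r)\le Cr^{(n-2)/2}P(r)^{1/\gs}$ by H\"older's inequality.

For small $r$ and any center, let $\varphi$ be the radial field supported in $B_r$ with $\dv\varphi=\one_{B_{r/2}}-2^{-n}\one_{B_r}$. It satisfies $|\varphi|\le Cr$ and $|\nabla\varphi|\le C$. After mollification it is admissible in $\int p\dv\varphi=\int j\cdot\varphi-\chi F(\rho)[\varphi]$. In \eqref{sym} we separate the pairs in $B_{2r}\times B_{2r}$ from the others. This gives
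\begin{equation}\label{morrey}
P(r/2)\le2^{-n}P(r)+Cr\mu(r)^{1/2}+CP(r)^{1+2/n}+Cr\mu(r)\int_r^1\frac{\mu(s)}{s^n}\,ds .
\end{equation}
Let $\alpha=19/10$ and $N(r)=\sup_{r\le s\le1}s^{-\alpha}P(s)\ge1$. We claim that the last three terms are $o(1)N(r)r^\alpha$ as $r\to0$. For the first, this follows from $\frac{n+2}4+\frac\alpha{2\gs}>\alpha$. For the second it is clear. For the third we write $P(s)^{1/\gs}=P(s)^{1-1/\gs}P(s)^{2/n}$ and obtain the bound
\[
CN(r)r^\alpha\int_r^1\Big(\frac rs\Big)^{\frac n2-\alpha(1-1/\gs)}P(s)^{2/n}\frac{ds}s .
\]
The exponent of $r/s$ is positive, so the integral tends to zero.

Since $\alpha<n$, inequality \eqref{morrey} yields $P(r/2)\le N(r)(r/2)^\alpha$ for all small $r$. Hence $N$ is bounded. It follows that $\mu(r)\le Cr^{n-1+1/12}$, so $I\rho$ and $\nabla c$ are bounded. Now $\nabla p=\chi\rho\nabla c-j$ is the product of $\sqrt\rho$ and an $L^2$ field. Since $\rho\le C(1+p)$, we conclude that $\sqrt{1+p}\in H^1\subset L^6$.
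\end{proof}

\begin{proposition}\label{prop:uniq}
Let $\rho$ be a finite energy solution satisfying \eqref{S}, and let $\brho$ be a bounded weak solution with $\brho(0)=\rho(0)$. Then $\rho=\brho$.
\end{proposition}

\begin{proof}
Let $s=\gs+1$ and $r=(3n+2)/n$, so that $1/s+2/r=1$. Enlarge $H$ in \eqref{S} so that
\[
(p(\rho)-p(\sigma))(\rho-\sigma)\ge\frac{\kappa_0}4\rho^s\qquad\text{for }\rho>H,\ \ 0\le\sigma\le\|\brho\|_{L^\infty}.
\]
Put $\rho_\sharp=\rho\one_{\{\rho>H\}}$ and $Y(t)=\int\rho_\sharp^s$. By Lemma \ref{lem:reg}, $Y$ is finite almost everywhere. The Hardy--Littlewood--Sobolev inequality and interpolation give
\[
\int(I\rho_\sharp)^r\le C\|\rho_\sharp\|_{nr/(n+r)}^r\le C\Big(\int\rho_\sharp^\gs\Big)^{r/n}Y\le C\delta_*^{r/n}Y .
\]
Suppose that $0\le V\le C_H+C_1I\rho_\sharp$, with $C_1=C_1(n,\beta)$. Then $V^r\le(2C_H)^{r-2}V^2+(2C_1I\rho_\sharp)^r$. By Young's inequality, for every $b\ge0$,
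\begin{equation}\label{V}
\int(\rho_\sharp+b)V^2\le\vartheta\Big(Y+\int b^s\Big)+C\int V^2 ,
\end{equation}
where $\vartheta>0$ is as small as we wish if $\delta_*$ is small. The choice of $\delta_*$ does not depend on $H$.

First let $\psi_0=(-\Delta)^{-1}(\rho-\langle\rho\rangle)$ and $V=|\nabla\psi_0|+|\nabla c|$, which is bounded in $L^2$ uniformly in time. For almost every $t$, Lemma \ref{lem:reg} and \eqref{FE} give
\[
\frac{\kappa_0}4Y\le\int\big(p(\rho)-p(\langle\rho\rangle)\big)(\rho-\langle\rho\rangle)=\int(\chi\rho\nabla c-j)\cdot\nabla\psi_0\le D+(\chi+1)\int\rho V^2 .
\]
By \eqref{V}, $Y\le C(1+D)$, so $Y\in L^1(0,T)$.

Next let $f=\rho-\brho$, $\psi=(-\Delta)^{-1}f$ and $y=\frac12\|\nabla\psi\|_2^2$. Mollify the equation for $f$ in space. The time derivative of the mollified $y$ is dominated by $C(1+D+Y)$, because $\int|j||\xi|\le D+\|\rho\|_s\|\xi\|_r^2$ for any field $\xi$, and $\|\nabla\psi\|_r^r\le C(1+Y)$. It converges for almost every $t$ by Lemma \ref{lem:reg}. Hence $y$ is absolutely continuous and
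\[
y'=-\int\big(p(\rho)-p(\brho)\big)f+\chi\int\rho\nabla(c-\bar c)\cdot\nabla\psi+\chi\int D^2\bar c:\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\I\big).
\]
The last integral is $\int f\nabla\bar c\cdot\nabla\psi$, integrated by parts.

Since $\brho$ is bounded, $\|D^2\bar c\|_q\le Cq$ for all $q\ge2$. Thus $b=|D^2\bar c|\one_{\{|D^2\bar c|>L\}}$ satisfies $\int b^s\le Ce^{-L/C}$ for $L\ge1$. Apply \eqref{V} with this $b$ and $V=|\nabla\psi|+|\nabla(c-\bar c)|$, for which $\int V^2\le Cy$. The term $\vartheta Y$ is absorbed by the pressure term, and we are left with
\[
y'\le CLy+Ce^{-L/C},\qquad y(0)=0 .
\]
Letting $L\to\infty$ shows that $y=0$ on an interval whose length depends only on $C$. Iteration completes the proof.
\end{proof}

\begin{lemma}\label{lem:EE}
If a finite energy solution $\rho$ is bounded, then $t\mapsto\int h(\rho(t))$ is continuous and $\cE(\rho(t))+\int_0^tD=\cE(\rho(0))$ for all $t$.
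\end{lemma}

\begin{proof}
Here $j$ and $\nabla p(\rho)/\sqrt\rho$ belong to $L^2((0,T)\times\T^n)$, and $\rho_t\in L^2(0,T;H^{-1})$. Let $h^\delta$ be the $C^1$ function that equals $h$ on $[\delta,\infty)$ and is affine on $[0,\delta]$. Then $(h^\delta)'(\rho)$ is a Lipschitz function of $p(\rho)$, with gradient $\one_{\{\rho>\delta\}}\nabla p/\rho\in L^2$. The chain rule for convex functionals \cite[Lemme 3.3]{Br}, applied in $H^{-1}$, gives
\[
\int h^\delta(\rho)\,dx\,\Big|_0^t=\int_0^t\!\!\int_{\{\rho>\delta\}}\frac{j\cdot\nabla p}\rho .
\]
Let $\delta\to0$, and subtract $\chi$ times the identity $\frac12\int\rho c\,\big|_0^t=\int_0^t\!\int j\cdot\nabla c$.
\end{proof}

\subsection{Convergence of the relaxation limit}

\begin{theorem}\label{th:main}
Let $n\in\{2,3\}$, $\chi>0$ and $\beta\ge0$, and assume \eqref{P} with $\gamma\ge2n/(n+2)$. Let $\brho$ be a bounded weak solution of \eqref{KS} on $[0,T]$ with initial value $\brho_0$, and let $m_0\in L^1$ satisfy $\cK_0:=\frac12\int|m_0|^2/\brho_0<\infty$. Let $(\rho^\e,m^\e)$ be dissipative weak solutions of \eqref{EP} on $[0,T]$ such that, as $\e\to0$,
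\[
(\rho^\e,m^\e)(0)\wto(\brho_0,m_0)\ \text{ in }L^1,\qquad \int h(\rho^\e(0))\to\int h(\brho_0),\qquad \cK^\e(0)\to\cK_0 .
\]
Then
\[
\sup_{t\in[0,T]}\Big(\|\rho^\e(t)-\brho(t)\|_{L^\gamma}+\|c^\e(t)-\bar c(t)\|_{H^1}\Big)\to0 ,
\]
and $m^\e/\e\wto\bar\jmath:=\chi\brho\nabla\bar c-\nabla p(\brho)$ weakly in $L^1((0,T)\times\T^n)$.
\end{theorem}

In particular, the data may be taken equal to $(\brho_0,m_0)$ for every $\e$.

\begin{proof}
Let $H=1+\|\brho\|_{L^\infty}$. By Lemma \ref{lem:strong}, $\cE(\rho^\e(0))\to\cE(\brho_0)$ and $Z_H(\rho^\e(0))\to0$. Fix a small $\delta\in(0,1)$. Let $[0,t_\e]$ be the maximal subinterval of $[0,T]$ on which the continuous function $Z_H(\rho^\e(t))$ is at most $\delta$. By Lemma \ref{lem:H-1}, on this interval \eqref{S} holds and $\int h(\rho^\e)+\|\rho^\e\|_{H^{-1}}\le C$. Then \eqref{EI} shows that $\cK^\e$ is bounded and that \eqref{unif} and \eqref{equi} hold on $[0,t_\e]$.

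Take any sequence $\e=\e_k\to0$ and times $s_k\in[0,t_{\e_k}]$ with $s_k\to s$. Put $\rho_k=\rho^{\e_k}(s_k)$ and $\sigma=\brho(s)$. We shall prove that
\begin{equation}\label{claim}
\rho_k\wto\sigma\ \text{ in }L^1,\qquad \limsup_k\int h(\rho_k)\le\int h(\sigma).
\end{equation}

\emph{Step 1. Identification of the limit.} By Theorem \ref{th:comp} and Proposition \ref{prop:uniq}, we have $\rho^\e\to\brho$ and $m^\e/\e\wto\bar\jmath$ on $[0,s']$ for every $s'<s$. The integral of $\bar D=\int|\bar\jmath|^2/\brho$ over $(0,s')$ is bounded independently of $s'$. Hence Lemma \ref{lem:EE} applies to $\brho$ on $[0,s]$. Moreover $\rho_k\wto\sigma$ by \eqref{equi}, also when $s=0$.

\emph{Step 2. The initial layer dissipates the initial kinetic energy.} Let $\varphi(x)$ and $\xi(t,x)$ be smooth vector fields, with $\xi$ compactly supported in $(0,s)\times\T^n$. Put $e(t)=\exp(-t/\e^2)$. All fluxes in the momentum equation are bounded in $L^1$ on $[0,t_\e]$, so
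\[
\int m^\e(t)\cdot\varphi=e(t)\int m^\e(0)\cdot\varphi+O(\e).
\]
By \eqref{equi}, we also have $\int\rho^\e(t)|\varphi|^2=\int\brho_0|\varphi|^2+O(t^{1/2})+o(1)$. We use the inequality $|m|^2/\rho\ge2m\cdot X-\rho|X|^2$, first with $X=e(s_k)\varphi$ and then with $X=e\varphi+\e\xi$. With $B=\int m_0\cdot\varphi-\frac12\int\brho_0|\varphi|^2$, this gives
\begin{align*}
\cK^\e(s_k)&\ge e(s_k)^2B+o(1),\\
\frac2{\e^2}\int_0^{s_k}\cK^\e\,dt&\ge\big(1-e(s_k)^2\big)B+\iint\big(2\bar\jmath\cdot\xi-\brho|\xi|^2\big)+o(1).
\end{align*}
Add these inequalities and take the supremum over $\varphi$ and $\xi$. The lower limit of the sum of the left sides is then at least $\cK_0+\int_0^s\bar D$. By \eqref{EI} and Lemma \ref{lem:EE},
\[
\limsup_k\cE(\rho_k)\le\cE(\brho_0)-\int_0^s\bar D=\cE(\sigma).
\]

\emph{Step 3. Convergence of the internal energy.} Pass to a subsequence along which $Z_H(\rho_k)\to Z\le\delta$. Lemma \ref{lem:H-1} gives $\limsup\|\rho_k-\sigma\|_{H^{-1}}^2\le CZ^{3/2}$. Since
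\[
\int\rho_k\,G*\rho_k-\int\sigma\,G*\sigma=\int(\rho_k-\sigma)\,G*(\rho_k-\sigma)+o(1),
\]
Step 2 yields $\limsup\int h(\rho_k)\le\int h(\sigma)+CZ^{3/2}$, with $C$ independent of $\delta$. On the other hand, $h-h_H$ is convex and $h_H(\sigma)=0$, so $\liminf\int h(\rho_k)\ge\int h(\sigma)+Z$. We choose $\delta$ so that $C\delta^{1/2}<1$. Then $Z=0$, and \eqref{claim} follows.

\emph{Step 4. Conclusion.} By \eqref{claim} and Lemma \ref{lem:strong}, $Z_H(\rho_k)\to0$ and $\rho_k\to\brho(s)$ in $L^\gamma\cap H^{-1}$. If $t_\e<T$, then $Z_H(\rho^\e(t_\e))=\delta$. The choice $s_k=t_{\e_k}$ therefore shows that $t_\e=T$ for small $\e$. By Lemmas \ref{lem:EE} and \ref{lem:strong}, $\brho\in C([0,T];L^\gamma\cap H^{-1})$. As the times $s_k$ are now arbitrary, the convergence is uniform. The convergence of $m^\e/\e$ follows from Theorem \ref{th:comp}.
\end{proof}

\section{Failure of the relaxation limit below the exponent $6/5$}\label{sec:fail}

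In this section $n=3$ and $\e>0$ is fixed. For a vector field $f$ of mean zero, let $\cR f=\nabla v+\nabla v^\top$, where $\Delta v+\nabla\dv v=f$. Then $\cR f$ is symmetric, $\dv\cR f=f$, and the kernel of $\cR$ is bounded by $C|x|^{-2}$.

\subsection{From subsolutions to weak solutions}
A \emph{subsolution} is a triple $(\rho,m,R)$ on $(0,\infty)\times\T^3$, with $\rho>0$ and $m$ smooth and $R$ continuous, symmetric and positive definite, such that
\begin{equation}\label{sub}
\e\rho_t+\dv m=0,\qquad \e m_t+\dv\Big(\frac{m\otimes m}\rho+R\Big)+\nabla p(\rho)+\frac m\e=\chi\rho\nabla c .
\end{equation}
We set $k(t)=\frac12\int\big(|m|^2/\rho+\tr R\big)dx$. The next lemma is a simple version of the iteration in \cite{DS}. We include the proof because we need variable density, friction and strong continuity in time.

\begin{lemma}\label{lem:CI}
Let $(\rho,m,R)$ be a subsolution and let $\delta(t)>0$ be continuous on $(0,\infty)$. There is $\hat m\in C((0,\infty);L^2)$ such that $(\rho,\hat m)$ solves \eqref{EP} on $(0,\infty)\times\T^3$ and $\frac12\int|\hat m|^2/\rho\le k(t)+\delta(t)$ for all $t>0$.
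\end{lemma}

\begin{proof}
\emph{One step.} Let $a\in C_c^\infty((0,\infty)\times\T^3)$, and let $\xi,\eta\in\mathbb Z^3\setminus\{0\}$ with $\xi\cdot\eta=0$. Choose finitely many smooth $\phi_l$, $l\ge1$, with $\sum\phi_l^2=1$ on the support of $a$ and with overlap bounded by an absolute constant. Take their supports so small that $u=m/\rho$ is within $\delta'$ of a constant $u_l$ on the support of $\phi_l$. For $\lambda\in\mathbb N$ put
\[
b_l=\sqrt{2\rho}\,a\phi_l,\qquad \theta_l=2\pi\lambda l\,\eta\cdot\Big(x-\frac{u_lt}\e\Big),\qquad w_l=\frac1{2\pi\lambda l}\operatorname{curl}\Big(b_l\sin\theta_l\,\frac{\xi\times\eta}{|\eta|^2}\Big).
\]
Then $w=\sum w_l$ is divergence free, and $w=w_0+O(1/\lambda)$ with $w_0=\xi\sum b_l\cos\theta_l$. Let
\[
f=\sum_l\Big(\e\partial_t+u_l\cdot\nabla+\frac1\e\Big)w_l+\dv\Big(\frac{w_0\otimes w_0}\rho-a^2\xi\otimes\xi\Big).
\]
This field has mean zero. We have $(\e\partial_t+u_l\cdot\nabla)\theta_l=0$ and $\xi\cdot\nabla\theta_l=0$, and the spatial frequencies of the $\theta_l$ are distinct. Hence $f$ is a finite sum of terms $B(t,x)e^{2\pi i\lambda l'\eta\cdot x}$, with integers $l'\neq0$ and with $B(t,\cdot)$ bounded in $C^1$ uniformly in $t$ and $\lambda$. By the Riemann--Lebesgue lemma, $\cR f\to0$ uniformly as $\lambda\to\infty$.

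A direct computation shows that $(\rho,\,m+w,\,R-a^2\xi\otimes\xi-S)$ satisfies \eqref{sub}, where
\[
S=\sum_l\big((u-u_l)\otimes w_l+w_l\otimes(u-u_l)\big)+\frac{w\otimes w-w_0\otimes w_0}\rho+\cR f .
\]
Taking $\delta'$ small and then $\lambda$ large makes $S$ uniformly small. Moreover, as $\lambda\to\infty$, we have $w(t)\wto0$ and $\int|w|^2/\rho\to\int a^2|\xi|^2$, uniformly in $t$. Both $w$ and $S$ vanish at the times at which $a$ vanishes identically.

\emph{Iteration.} Start from $(m_1,R_1)=(m,R)$. Let $\zeta_q\in C_c^\infty(0,\infty)$, $0\le\zeta_q\le1$, be equal to $1$ on $[1/q,q]$. By a partition of unity and the density of rational directions, $\frac12\zeta_q^2R_q$ is a uniform limit of finite sums $\sum a_i^2\xi_i\otimes\xi_i$, with $\xi_i\in\mathbb Z^3$ and smooth $a_i$ supported in $\operatorname{supp}\zeta_q\times\T^3$. Apply the step above to each term of such a sum in turn. We obtain $(m_{q+1},R_{q+1})$ satisfying \eqref{sub} and
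\[
R_{q+1}\approx\big(1-\tfrac12\zeta_q^2\big)R_q,\qquad \int\frac{|m_{q+1}-m_q|^2}\rho\approx\tfrac12\zeta_q^2\int\tr R_q,\qquad k_{q+1}\approx k_q .
\]
The errors are uniformly as small as we wish and vanish for $t\notin\operatorname{supp}\zeta_q$. We can thus ensure that $R_{q+1}>0$ and $k_{q+1}\le k_q+2^{-q}\delta$ everywhere, and that $R_{q+1}\le\frac34R_q$ and $\int|m_{q+1}-m_q|^2/\rho\le\int\tr R_q$ on $[1/q,q]$. Then $R_q\to0$ locally uniformly, and $m_q$ converges in $L^2$, locally uniformly in time, to the required $\hat m$.
\end{proof}

\subsection{A star growing out of the constant state}
A lump of mass $\mu$ and radius $\ell$ has potential energy of order $-\mu^2/\ell$ and internal energy of order $\mu^\gamma\ell^{3-3\gamma}$. When $\gamma<6/5$, the first can be prescribed while the mass and the second are arbitrarily small. By the virial identity, the turbulent stress that supports the lump uses only half of the energy released. The other half is available to drive the rest of the gas.

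\begin{theorem}\label{th:fail}
Let $n=3$, $\chi>0$ and $\beta\ge0$, and assume \eqref{P} with $1\le\gamma<6/5$. Let $\varrho\in C([0,T];L^\gamma)$ satisfy $\varrho\ge0$, $\langle\varrho(t)\rangle=1$ and $\varrho(0)=1$. For every $\e>0$ there is a dissipative weak solution of \eqref{EP} on $[0,\infty)$ with
\[
(\rho^\e,m^\e)(0)=(1,0),\qquad \sup_{t\in[0,T]}\|\rho^\e(t)-\varrho(t)\|_{L^\gamma}\le\e .
\]
\end{theorem}

The bounded solution of \eqref{KS} with these data is $\brho\equiv1$, and $\cN(0)=0$. Hence Theorems \ref{th:rate} and \ref{th:main} both fail for $\gamma<6/5$, however small $\chi$ is. Weak-strong uniqueness for \eqref{EP} fails as well.

\begin{proof}
\emph{Step 1. The density.} Choose a smooth $\tilde\rho>0$ of mean one with $\sup_{[0,T]}\|\tilde\rho-\varrho\|_\gamma\le\e/2$, such that $\tilde\rho=1$ for $t\le t_0$ and for $t\ge T+1$, where $t_0>0$. Let $\iota(t)\in[0,1]$ be smooth, equal to $0$ for $t\le t_0/2$ and to $1$ for $t\ge t_0$. Fix $\gamma_1$ and $\kappa$ with $\max\{\gamma,\frac76\}<\gamma_1<\frac65$ and $\kappa\ge\max\{12,(6-5\gamma_1)^{-1}\}$. For $t>0$ and $x\in[-\frac12,\frac12]^3$ put
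\[
\mu=\mu_0\Big(\frac t{1+t}\Big)^\kappa,\qquad \omega=Nte^{\Lambda t},\qquad \ell=\frac{\mu^2}\omega,\qquad \nu=1+\frac1t,\qquad z=(|x|^2+\ell^2)^{1/2}.
\]
The constant $\Lambda$ is fixed in Step 2. Then $N\ge1$ will be taken large, and finally $\mu_0$ small. Constants $C$ may depend on $\e$, $\tilde\rho$, $\kappa$ and $\Lambda$, but not on $N$, $\mu_0$ or $t$. Note that $\ell\le\mu_0^2\le1/32$ and $z\le1$.

Let $\zeta(|x|)\in[0,1]$ be a smooth cutoff, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Define a core, an envelope that feeds it, and the total density by
\[
\sigma_1=\mu\ell^3z^{-6},\qquad \sigma_2=\mu z^{-2},\qquad \sigma=\zeta\,(\sigma_1+\sigma_2),\qquad \rho=\tilde\rho+\sigma-\langle\sigma\rangle .
\]
Let $m=\e\nabla\Theta$ with $\Theta=(-\Delta)^{-1}\rho_t$, so that the mass equation holds. Elementary estimates give, for small $\mu_0$,
\begin{equation}\label{el}
\langle\sigma\rangle\le C\mu,\qquad I\sigma+I\sigma_2\le C\mu z^{-2},\qquad \nu|\sigma_t|+|\sigma_{tt}|\le C\nu^2\sigma,\qquad 1+\mu z^{-2}\le C\rho .
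\end{equation}

\emph{Step 2. The hydrostatic stress.} Let $c_0=(4\pi|x|)^{-1}*\sigma$ be the Newtonian potential of $\sigma$ in $\R^3$, let $M(r)=\int_{B_r}\sigma$, and let
\[
P(x)=\chi\int_{|x|}^\infty\frac{\sigma(r)M(r)}{4\pi r^2}\,dr .
\]
Then $P\ge0$ is supported in $B_{1/4}$ and $\nabla P=\chi\sigma\nabla c_0$. Integration against $x$ gives the virial identity
\[
3\int P\,dx=\frac\chi2\int\sigma c_0\,dx=:W .
\]
We have $c_1\omega\le W\le c_2\omega$, with $c_1,c_2>0$ depending only on $\chi$. The lower bound comes from $\sigma_1$ on $B_\ell$, and the upper bound from $\|\sigma\|_{6/5}^2\le C\mu^2/\ell$. We fix $\Lambda=7c_2/(c_1\e^2)$. Restricting the integral that defines $P$ to $[z,2z]$, where $M\ge\mu/C$, we find
\begin{equation}\label{Plow}
\mu\sigma/z\le CP\qquad\text{on }B_{1/32}.
\end{equation}

\emph{Step 3. The remaining stress.} Equations \eqref{sub} hold with $R=P\I+S$, where
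\[
S=-\big(p(\rho)-p(1)+\Theta+\e^2\Theta_t\big)\I-\frac{m\otimes m}\rho+\chi\cR\big(\rho\nabla c-\sigma\nabla c_0\big).
\]
The function $G-(4\pi|x|)^{-1}$ and its gradient are bounded on $B_{1/2}$. Hence $|\nabla c-\nabla c_0|\le C$ on the support of $\sigma$. Together with \eqref{el}, this gives
\[
|\rho\nabla c-\sigma\nabla c_0|\le|\rho-\sigma||\nabla c|+C\sigma\le C(\iota+\sigma_2+\sigma).
\]
Using \eqref{el} again, we obtain
\[
|\Theta|+|\Theta_t|+\frac{|m|^2}\rho+\big|\cR(\rho\nabla c-\sigma\nabla c_0)\big|\le C\big(\iota+\nu^2\mu z^{-2}\big).
\]
Next, $|p(\rho)-p(1)|+|h(\rho)-h(1)|\le C(\iota+\mu+\sigma+\sigma^{\gamma_1})$. Outside $B_{1/32}$ we have $\sigma\le C\mu$. On $B_{1/32}$ we use \eqref{Plow}, $z\ge\ell$ and $\frac76<\gamma_1<\frac65$ to get
\begin{align*}
\sigma_1^{\gamma_1}&\le\mu^{\gamma_1-2}\ell^{4-3\gamma_1}\,\frac{\mu\sigma_1}z\le C\mu^{6-5\gamma_1}\omega^{3\gamma_1-4}P\le C\mu_0^{6-5\gamma_1}P,\\
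\sigma_1&\le\sigma_1^{\gamma_1}+\sigma_1^{1/3}\le\sigma_1^{\gamma_1}+\mu^{1/3}z^{-2},\\
\sigma_2^{\gamma_1}&\le\sigma_2+\big(\mu^{5/2}z^{-3}\big)^{2/5}\big(\mu^{1/3}z^{-2}\big)^{3/5}\le C\mu_0^{1/2}P+2\mu^{1/3}z^{-2}.
\end{align*}
The last inequality in the first line uses $\omega\ge t$ and $\kappa(6-5\gamma_1)\ge1>4-3\gamma_1$. For small $\mu_0$ we conclude that
\begin{equation}\label{Sb}
|S|+|h(\rho)-h(1)|\le\tfrac1{10}P+C_1\big(\iota+\nu^2\mu^{1/3}z^{-2}\big),
\end{equation}
where $|S|$ is the operator norm.

\emph{Step 4. Positivity.} We construct a smooth symmetric tensor $\Pi$ with
\[
\dv\Pi=0,\qquad \Pi\ge z^{-2}\I,\qquad \int\tr\Pi\le C\log(1/\ell).
\]
Fix a bump function $\zeta_1\ge0$ supported in $(\frac14,\frac13)$, and set
\[
b(r)=\frac{\zeta(r)}{r^2+\ell^2}-A\zeta_1(r),\qquad a(r)=\frac2{r^2}\int_0^rsb(s)\,ds .
\]
Here $A=A(t)$ is chosen so that $a(1/3)=0$; thus $0\le A\le C\log(1/\ell)$. With $e=x/|x|$, the tensor $a\,e\otimes e+b\,(\I-e\otimes e)$ is smooth and supported in $B_{1/3}$. It is divergence free because $(r^2a)'=2rb$. We have $0\le a\le Cr^{-2}\log(1/\ell)$ and $b\ge-CA$ everywhere, and $a\ge b=z^{-2}$ on $B_{1/8}$. Adding a suitable multiple of $\log(1/\ell)\,\I$ gives $\Pi$.

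By \eqref{Sb}, the tensor
\[
R=P\I+S+2C_1\big(\iota\I+\nu^2\mu^{1/3}\Pi\big)
\]
is positive definite. Hence $(\rho,m,R)$ is a subsolution.

\emph{Step 5. The energy.} Put $E=\iota+\nu^2\mu^{1/3}\log(1/\ell)$. We have $\int\rho c=\int\sigma c_0+O(\iota+\mu)$. With \eqref{Sb} and the virial identity, this gives
\[
k\le\tfrac{11}{20}W+CE,\qquad \cE(\rho)-\cE(1)\le-\tfrac{29}{30}W+CE .
\]
Now $\iota\le2\omega/(Nt_0)$. Since $\kappa\ge12$ and $t/(1+t)\le\min\{1,\omega\}$, we also have
\[
\nu^2\mu^{1/3}\log(1/\ell)\le C\nu^2\mu^{1/4}(1+\omega)\le C\mu_0^{1/4}\omega .
\]
Thus $CE\le W/20$ for large $N$ and small $\mu_0$. Lemma \ref{lem:CI} with $\delta=W/10$ gives a weak solution $(\rho,\hat m)$ for $t>0$ with $\cK\le\frac7{10}W$ and $\cE(\rho)-\cE(1)\le-\frac9{10}W$. Since $\int_0^t\omega\le\omega(t)/\Lambda$, the choice of $\Lambda$ yields
\[
\cK(t)+\cE(\rho(t))-\cE(1)+\frac2{\e^2}\int_0^t\cK\le-\frac{c_1}5\,\omega(t)+\frac{7c_2}{5\e^2\Lambda}\,\omega(t)=0 .
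\]
This is \eqref{EI} for the data $(1,0)$.

Finally,
\[
\|\sigma\|_{\gamma_1}^{\gamma_1}\le C\big(\mu^{6-5\gamma_1}\omega^{3\gamma_1-3}+\mu^{\gamma_1}\big),\qquad \|c\|_{H^1}^2\le C(W+\iota+\mu),\qquad \|\hat m\|_1^2\le2\cK\le2W .
\]
All three quantities tend to zero as $t\to0$. Hence $(\rho,\hat m)$ has the continuity required in Definition \ref{def} and attains the data $(1,0)$. The first quantity also tends to zero uniformly on $[0,T]$ as $\mu_0\to0$. For small $\mu_0$ we therefore have $\sup_{[0,T]}\|\rho-\varrho\|_\gamma\le\e$.
\end{proof}

\end{document}
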